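\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\hY}{\widehat Y}
\newcommand{\ns}{\mathrm{ns}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The hull of a regular model set]{The hull of a regular model set:\\
A short proof of unique ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund, Hartnick and Pogorzelski proved that the punctured hull of a
regular model set in a locally compact second countable group has a unique
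invariant probability measure, that no other probability measure is stationary
for an admissible random walk, and that the resulting system is isomorphic to a
homogeneous space. We give a short self-contained proof. The parametrization
map is obtained by inverting a continuous injection of a compact space, and
uniqueness of the stationary measure follows from the Arzel\`a--Ascoli theorem.
The same argument shows that, also for non-uniform model sets, the
parametrization map is continuous and the punctured hull is minimal.
\end{abstract}

\maketitle

\section{Introduction}

Meyer's model sets \cite{Meyer} are the standard mathematical description of
quasi-crystals. In abelian groups their dynamics is governed by the torus
parametrization \cite{Schlottmann, Robinson, BLM, KR1}. Bj\"orklund, Hartnick
and Pogorzelski \cite{BHP} extended this picture to all locally compact second
countable (lcsc) groups, where the torus becomes a homogeneous space which may
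be non-compact and the acting group may be non-amenable. The purpose of this
article is to show that their main theorem has a short proof, in which neither
phenomenon needs a separate treatment.

\subsection{The hull of a regular model set}
Let $P_0\subset G$ be a regular model set, defined by a lattice
$\Gamma<G\times H$ and a window $W\subset H$. Let $X$ be its hull and let
$X^\times:=X\setminus\{\emptyset\}$; all definitions are recalled in
Section~\ref{SecSetting}. We write $Y:=(G\times H)/\Gamma$, and $m_Y$ for the
$(G\times H)$-invariant probability measure on $Y$. The following is
\cite[Thm.~1.1]{BHP}, except that minimality is asserted there only in the
uniform case.

\begin{theorem}[Dynamics of the punctured hull]\label{Main}
For every regular model set $P_0$ the following hold.
\begin{enumerate}[(i)]
\item $X^\times$ carries exactly one $G$-invariant probability measure $\nu$.
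For each admissible probability measure $\mu$ on $G$, the only $\mu$-stationary
probability measure on $X^\times$ is $\nu$.
\item The $G$-spaces $(X^\times,\nu)$ and $(Y,m_Y)$ are measurably isomorphic.
Hence the unitary $G$-representations $L^2(X^\times,\nu)$ and $L^2(Y,m_Y)$ are
equivalent.
\item Every $G$-orbit in $X^\times$ is dense. If $P_0$ is uniform, then
$X^\times=X$, and so $X^\times$ is compact.
\end{enumerate}
\end{theorem}

\subsection{The auto-correlation formula}
For $f\in C_c(G)$ and $P\in X^\times$ put $\cP f(P):=\sum_{p\in P}f(p)$, and for
a function $F$ on $G\times H$ put $\cP_\Gamma F(y):=\sum_{x\in y}F(x)$, where
$y\in Y$. The \emph{auto-correlation} of $P_0$ is the Radon measure $\eta$ on
$G$ characterized by $\eta(f^*\ast f)=\|\cP f\|^2_{L^2(X^\times,\nu)}$. We also
recover the formula \cite[Thm.~1.3]{BHP} for this measure.

\begin{theorem}[Auto-correlation]\label{Auto}
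There is a unique Radon measure $\eta$ on $G$ such that
\[
\eta(f^*\ast f)=\|\cP f\|^2_{L^2(X^\times,\nu)}
=\|\cP_\Gamma(f\otimes\chi_W)\|^2_{L^2(Y,m_Y)}\qquad(f\in C_c(G)).
\]
\end{theorem}

The approximation theorems of \cite[Sec.~5]{BHP} are a separate matter and are
not reproved here.

\subsection{The method and earlier work}
As far as we know, the only previous proof of Theorem~\ref{Main} in this
generality is the original one, which later articles such as \cite{BP, BHK}
quote. It first identifies the Chabauty--Fell topology on the hull with a local
topology \cite[App.~A]{BHP}. It then constructs a map $X^\times\to Y$ by
analysing converging translates of the window and of $P_0$
\cite[Lemmas~3.8 and~3.9]{BHP}. Finally it smooths stationary measures on $Y$
and studies their densities \cite[Lemma~3.7]{BHP}. We replace these steps by
two observations.

The first is that the point at infinity of $Y$ behaves like an \emph{empty
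coset}. Once it is added, the pairs consisting of a point set and a coset which
produces it form a compact space, on which the projection to the point set is
injective. Inverting this projection gives a continuous parametrization map. No
local topology, finite local complexity or transversal is involved.

The second is that the iterates of the Markov operator of $\mu$, applied to a
function in $C_c(Y)$, are \emph{equicontinuous}. This holds along $G$ because
$\mu$ has a density, and along $H$ because $H$ commutes with $G$. No smoothing
of measures and no ergodicity statement is then needed.

Several ingredients are borrowed. Sets satisfying the inclusions
\eqref{Sandwich} below are the inter model sets of \cite{LM, BLM}, and the
deduction of minimality from a one-point fibre is as in \cite[Sec.~2.5]{BLM}.
The closest approach to ours is that of Keller and Richard for abelian groups.
Lemma~\ref{Closed} is a version of their semicontinuity statement
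\cite[Prop.~3.3]{KR1}, and Lemma~\ref{Unique} recovers the window as a closure,
as they do in \cite{KR2}. They pass through auxiliary spaces of measures on
$G\times H$, and they use that $Y$ is a compact group. The empty set serves as
the point at infinity of a hull in \cite{BHP, BH}; here it plays this role for
$Y$ as well. The use of equicontinuity for Markov operators is classical
\cite{Rosenblatt}. The standard identity \eqref{Energy}, and the transfer of
measures through non-singular points, also appear in \cite{BHP}.

\subsection{Organization of the article}
Section~\ref{SecSetting} contains the definitions. Theorem~\ref{Main} is proved
in Section~\ref{SecProof} and Theorem~\ref{Auto} in Section~\ref{SecAuto}. The
proofs use only the textbook facts recalled in Section~\ref{SecSetting} and
basic analysis.

\subsection{Notational conventions}
We write $A^o$, $\partial A$ and $\chi_A$ for the interior, boundary and
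indicator function of a set $A$, and $f^*(g):=\overline{f(g^{-1})}$. The groups
$G$ and $H$ are regarded as commuting subgroups of $G\times H$. A probability
measure $\mu$ on $G$ is \emph{admissible} if it has a density with respect to
Haar measure and $\supp\mu$ generates $G$. Such measures exist: take a positive
density. A probability measure $\lambda$ on a $G$-space is
\emph{$\mu$-stationary} if $\int_G g_*\lambda\,d\mu(g)=\lambda$. Results of
\cite{BHP} are numbered as in the arXiv version.

\section{Model sets, cosets and hulls}\label{SecSetting}

\subsection{Regular model sets}
Fix lcsc groups $G$, $H$ and a lattice $\Gamma<G\times H$ whose projection to
$G$ is injective and whose projection to $H$ has dense image. Call the two
images $\Gamma_G$ and $\Gamma_H$, and define $\tau:\Gamma_G\to H$ by
$(\gamma,\tau(\gamma))\in\Gamma$.

\begin{definition}
Let $W\subset H$ be non-empty and compact. The set $P_0:=\tau^{-1}(W)$ is a
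\emph{regular model set} if
\begin{enumerate}[(W1)]
\item $W$ is the closure of $W^o$;
\item $hW=W$ only for $h=e$;
\item $\partial W$ is a Haar null set;
\item $\partial W\cap\Gamma_H=\emptyset$.
\end{enumerate}
It is \emph{uniform} if $Y$ is compact.
\end{definition}

Such a set is fixed from now on. The quotient map $q:G\times H\to Y$ is
continuous and open. Since $G\times H$ contains a lattice, $G$ and $H$ are
unimodular. Their Haar measures $m_G$, $m_H$ can be normalized so that the
unfolding formula
\begin{equation}\label{Unfold}
\int_Y\cP_\Gamma F\,dm_Y=\int_{G\times H}F\,d(m_G\otimes m_H)
\end{equation}
holds for all non-negative or integrable Borel functions $F$ (see
\cite[Ch.~I]{Raghunathan}). In particular $m_Y$ has full support, and $q$ maps
null sets to null sets. Moreover
\begin{equation}\label{Dense}
\text{every $G$-orbit in $Y$ is dense,}
\end{equation}
because the orbit of $(g,h)\Gamma$ is the image of the dense set
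$G\times h\Gamma_H$.

\subsection{The hull}
Let $\cC(G)$ be the set of closed subsets of $G$. Its \emph{Chabauty--Fell
topology} is generated by the conditions ``$C$ meets $V$'' for $V$ open and
``$C$ misses $K$'' for $K$ compact. It is compact and metrizable, and $G$ acts
continuously by left translation (see e.g.\ \cite[Sec.~4]{BH}). The \emph{hull}
of $P_0$ is $X:=\overline{G.P_0}\subset\cC(G)$. A convergent sequence
$C_n\to C$ has the following two properties.
\begin{enumerate}[(L1)]
\item Every $c\in C$ is a limit of points $c_n\in C_n$, defined for large $n$.
\item If $c_k\in C_{n_k}$ with $n_k\to\infty$ and $c_k\to c$, then $c\in C$.
\end{enumerate}
Indeed, an open neighbourhood of a point of $C$ eventually meets $C_n$, and a
compact neighbourhood disjoint from $C$ eventually misses $C_n$.

\subsection{The empty coset}
We regard the points of $Y$ as subsets of $G\times H$. Let
\[
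\hY:=Y\cup\{\emptyset\}
\]
be the one-point compactification of $Y$, with the empty set as the point at
infinity; this point is isolated if $Y$ is compact. Then $\hY$ is compact and
metrizable, and \emph{its convergent sequences $y_n\to y$ also satisfy
\textup{(L1)} and \textup{(L2)}}. For (L1), if $V$ is an open neighbourhood of
$c\in y$, then $q(V)$ is a neighbourhood of $y$, so $y_n$ eventually meets $V$.
For (L2), we have $y_{n_k}=q(c_k)\to q(c)$, so $y=q(c)$.

For $y\in\hY$ and $A\subset H$ let
\[
y[A]:=\{g\in G\mid (g,h)\in y\text{ for some }h\in A\}.
\]
Then $(gy)[A]=g\,(y[A])$ for $g\in G$, and
\begin{equation}\label{Cut}
y[A]=g\,\tau^{-1}(h^{-1}A)\qquad\text{if }y=(g,h)\Gamma.
\end{equation}
Since $\Gamma_H$ is dense and $W^o\neq\emptyset$, it follows that
\begin{equation}\label{Nonempty}
y[W^o]\neq\emptyset\qquad(y\in Y).
\end{equation}

\begin{definition}
We call $y\in\hY$ a \emph{parameter} of $P\in\cC(G)$ if
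\begin{equation}\label{Sandwich}
y[W^o]\subset P\subset y[W].
\end{equation}
We call $y\in Y$ \emph{non-singular} if $y[\partial W]=\emptyset$, and write
$Y^{\ns}$ for the set of such $y$.
\end{definition}

The coset $\Gamma$ is a parameter of $P_0=\Gamma[W]$, and it is non-singular by
(W4). The complement of $Y^{\ns}$ in $Y$ is $q(G\times\partial W)$, which is
$G$-invariant, $\sigma$-compact and, by (W3), null. Thus $Y^{\ns}$ is an
invariant Borel set with $m_Y(Y^{\ns})=1$.

\section{Minimality and unique ergodicity}\label{SecProof}

\subsection{The parametrization map and the random walk}
Theorem~\ref{Main} rests on one topological and one measure-theoretic
statement.

\begin{proposition}[Parametrization]\label{Param}
Every $P\in X$ has a unique parameter $\beta(P)$. The map $\beta:X\to\hY$ is
continuous and $G$-equivariant, and $\beta^{-1}(Y)=X^\times$.
\end{proposition}

\begin{proposition}[Stationary measures on $Y$]\label{Stat}
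If $\mu$ is admissible, then every $\mu$-stationary probability measure on $Y$
equals $m_Y$.
\end{proposition}

We first deduce the theorem, and prove the propositions afterwards.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $P\in X^\times$. The set $\beta(\overline{G.P})$ is compact and contains
the orbit of $\beta(P)\in Y$, so it contains $Y$ by \eqref{Dense}. Hence
$\overline{G.P}$ meets the fibre of $\beta$ over every $y\in Y$. If $y$ is
non-singular, then \eqref{Sandwich} shows that this fibre is the single point
$y[W]$.

Taking $y=\Gamma$ gives $P_0\in\overline{G.P}$, so the orbit of $P$ is dense.
If $Y$ is compact, then $X^\times=\beta^{-1}(Y)$ is closed in $X$ and contains
$G.P_0$, so it equals $X$. This proves (iii).

We have also seen that $\beta$ maps the invariant Borel set
$X^{\ns}:=\beta^{-1}(Y^{\ns})$ bijectively onto $Y^{\ns}$. This bijection is a
homeomorphism: for closed $C\subset X$ the set $\beta(C)$ is compact, so
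$\beta(C\cap X^{\ns})=\beta(C)\cap Y^{\ns}$ is closed in $Y^{\ns}$. Let $\nu$
be the probability measure on $X^{\ns}$ which corresponds to $m_Y$. It is
$G$-invariant, hence stationary for every $\mu$, and it satisfies (ii).

Now let $\mu$ be admissible and let $\lambda$ be a $\mu$-stationary probability
measure on $X^\times$. Then $\beta_*\lambda=m_Y$ by Proposition~\ref{Stat}.
Thus $\lambda$ is concentrated on $X^{\ns}$, where $\beta$ is a homeomorphism,
and so $\lambda=\nu$. This applies in particular to invariant $\lambda$, and
(i) follows.
\end{proof}

\subsection{The proof of Proposition \ref{Param}}
Consider the $G$-invariant set
\[
Z:=\{(P,y)\in\cC(G)\times\hY\mid y\text{ is a parameter of }P\}.
\]

\begin{lemma}\label{Closed}
$Z$ is closed in $\cC(G)\times\hY$.
\end{lemma}

\begin{lemma}\label{Unique}
A set $P\in\cC(G)$ has at most one parameter.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Param}]
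By the lemmas, $Z$ is compact and the projection $Z\to\cC(G)$ is injective. It
is therefore a homeomorphism onto a compact invariant set. This set contains
$P_0$, hence $X$. The map $\beta$ is the second coordinate of the inverse,
so it is continuous and equivariant. By \eqref{Nonempty} and \eqref{Sandwich},
$\beta(P)$ is empty if and only if $P$ is.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Closed}]
Suppose that $(P_n,y_n)\in Z$ converges to $(P,y)$.

Let $(g,h)\in y$ with $h\in W^o$. By (L1) it is a limit of points
$(g_n,h_n)\in y_n$. For large $n$ we have $h_n\in W^o$ and thus $g_n\in P_n$.
Hence $g\in P$ by (L2).

Let $g\in P$. By (L1) it is a limit of points $g_n\in P_n$. Choose $h_n\in W$
with $(g_n,h_n)\in y_n$, and let $h\in W$ be a limit point of $(h_n)$. Then
$(g,h)\in y$ by (L2), so $g\in y[W]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Unique}]
By \eqref{Nonempty} the only parameter of $\emptyset$ is $\emptyset$. If
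$P\neq\emptyset$, fix $p\in P$. Any parameter $y$ satisfies $p\in y[W]$, so
$y=(p,h)\Gamma$ for some $h\in H$. By \eqref{Cut} and \eqref{Sandwich} we have
$p^{-1}P\subset\Gamma_G$ and
\[
\Gamma_H\cap h^{-1}W^o\subset\tau(p^{-1}P)\subset h^{-1}W.
\]
Taking closures, and using (W1) and the density of $\Gamma_H$, we obtain
\[
\overline{\tau(p^{-1}P)}=h^{-1}W.
\]
The left-hand side depends only on $P$ and $p$, and by (W2) it determines $h$.
\end{proof}

\subsection{The proof of Proposition \ref{Stat}}
Write $d\mu=\rho\,dm_G$, and for bounded Borel functions $\phi$ on $Y$ set
\[
T\phi(y):=\int_G\phi(sy)\,\rho(s)\,dm_G(s).
\]
Fix a real-valued $f\in C_c(Y)$ and a $\mu$-stationary probability measure
$\lambda$ on $Y$. We have to show that $\lambda(f)=m_Y(f)$.

The operator $T$ does not increase the supremum norm and commutes with the
action of $H$. Also $T\phi(gy)=\int_G\phi(sy)\rho(sg^{-1})\,dm_G(s)$ for
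$g\in G$. Comparing the values of $T^nf$ at $ghy$, $hy$ and $y$, we find for
all $n\geq1$, $(g,h)\in G\times H$ and $y\in Y$ that
\[
|T^nf(ghy)-T^nf(y)|\leq
\|f\|_\infty\,\|\rho(\,\cdot\,g^{-1})-\rho\|_{L^1(G)}
+\|f(h\,\cdot\,)-f\|_\infty .
\]
The right-hand side is independent of $n$ and tends to $0$ as
$(g,h)\to(e,e)$. Since $q$ is open, the averages
$u_n:=\frac1n\sum_{k=1}^nT^kf$ are equicontinuous at every point of $Y$. They
are bounded by $\|f\|_\infty$, so by the Arzel\`a--Ascoli theorem a subsequence
converges pointwise to a bounded continuous function $u$.

We have $\|Tu_n-u_n\|_\infty\leq2\|f\|_\infty/n$, and stationarity gives
$\lambda(u_n)=\lambda(f)$ and $m_Y(u_n)=m_Y(f)$. By dominated convergence,
\[
Tu=u,\qquad\lambda(u)=\lambda(f),\qquad m_Y(u)=m_Y(f).
\]
It therefore suffices to show that $u$ is constant. Since $m_Y$ is invariant,
\begin{equation}\label{Energy}
\int_G\int_Y\big(u(gy)-u(y)\big)^2\,dm_Y(y)\,d\mu(g)
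=2\int_Yu\,(u-Tu)\,dm_Y=0.
\end{equation}
The integrand on the left is continuous and non-negative, so it vanishes on
$\supp\mu\times Y$. Thus $u$ is invariant under $\supp\mu$, hence under $G$,
and it is constant by \eqref{Dense}.\qed

\medskip
This completes the proof of Theorem~\ref{Main}.

\begin{remark}
The restriction of $\beta$ to $X^\times$ is the parametrization map of
\cite[Thm.~3.1]{BHP}, since that map is characterized by being equivariant,
having a closed graph and sending $P_0$ to $\Gamma$. Continuity is obtained
there for cocompact $\Gamma$. Proposition~\ref{Param} shows that
$\beta:X^\times\to Y$ is always continuous and proper.
\end{remark}

\section{The auto-correlation}\label{SecAuto}

\begin{proof}[Proof of Theorem \ref{Auto}]
Let $f\in C_c(G)$ and $F:=f\otimes\chi_W$. If $P\in X^{\ns}$ and $y=\beta(P)$,
then $P=y[W]$. Since the coset $y$ projects injectively to $G$, this gives
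$\cP f(P)=\cP_\Gamma F(y)$. The two norms in the theorem therefore agree.

Applying \eqref{Unfold} to $\overline F\cdot(\cP_\Gamma F\circ q)$ we get
\begin{align*}
\|\cP_\Gamma F\|^2_{L^2(Y,m_Y)}
&=\sum_{\gamma\in\Gamma_G}\int_G\overline{f(g)}f(g\gamma)\,dm_G(g)
\int_H\chi_W(h)\chi_W(h\tau(\gamma))\,dm_H(h)\\
&=\eta(f^*\ast f),\qquad\text{where}\quad
\eta:=\sum_{\gamma\in\Gamma_G}m_H\big(W\cap W\tau(\gamma)^{-1}\big)\,
\delta_\gamma .
\end{align*}
The atoms of $\eta$ lie in $\tau^{-1}(W^{-1}W)$, which meets each compact set
in finitely many points because $\Gamma$ is discrete. So the first sum is
finite and $\eta$ is a Radon measure.

For uniqueness, the values $\eta(f^*\ast f)$ determine all
$\eta(f_1^*\ast f_2)$ by polarization. Letting $f_1$ run through an approximate
identity with shrinking supports recovers $\eta(f_2)$.
\end{proof}

\end{document}
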